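# The energy cost of entropic uncertainty under relativistic motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum memory reduces the uncertainty about two incompatible measurements, and an accelerated memory loses part of this advantage behind its horizon. In this Letter, we determine how the loss can depend on the acceleration $a$ in a general quantum field theory, without a single-mode approximation. Let $h_Q,h_R$ be the two conditional entropies as functions of $\ell=1/a$. First, we show that every state of mean energy $E$ obeys $\int_0^\infty\max\{0,h_Q'',h_R''\}\,d\ell\le2\pi E$. The total uncertainty changes between two accelerations by at most $4\pi E|1/a_1-1/a_2|$, and this constant is optimal already for a qubit. Second, we prove a converse in three or more spacetime dimensions. Every continuous, nonnegative, nonincreasing pair of curves obeying the integral inequality can be approximated uniformly, using mutually unbiased measurements and energy at most $E$. The attainable curves are therefore the same in all these theories, free or interacting.

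## I. Introduction

Heisenberg's principle [1] forbids sharp predictions for two incompatible observables $Q$ and $R$. Its entropic form [2] is

$$H(Q)+H(R)\ge\ln\frac1c,\tag{1}$$

where $c$ is the largest squared overlap between their eigenvectors. We use natural logarithms and natural units throughout.

An observer who holds a quantum memory can do better. In the uncertainty game, Alice measures $Q$ or $R$ on a system $A$ and announces her choice, and Bob guesses the outcome from his memory $B$. He is limited by the Entropic Uncertainty Relation (EUR) [3]

$$U\equiv S(Q|B)+S(R|B)\ \ge\ \ln\frac1c+S(A|B)\equiv U_b .\tag{2}$$

Feng, Zhang, Gould and Fan [4] asked how this game depends on Bob's motion. For a Bell-diagonal state stored in one fermionic mode, they found that $U$ and $U_b$ grow with his acceleration $a$ and saturate as $a\to\infty$. Later work tightened the lower bound and treated black holes [5], several cavity memories [6], and Unruh–DeWitt detectors [7]. These calculations concern selected states of selected models. Moreover, the single-mode transformation is exact only for Unruh modes [8], which are labelled by frequency divided by $a$, so varying $a$ also varies the state.

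In this Letter, we fix an arbitrary state of an arbitrary field theory and give Bob everything on his side of the horizon. Write $h_Q(\ell)$ and $h_R(\ell)$ for the two terms of $U$, where $\ell=1/a$ is his distance from the horizon. To a pair of curves we assign the cost

$$\mathcal E[f_Q,f_R]=\frac1{2\pi}\int_0^\infty\max\{0,f_Q'',f_R''\}\,d\ell .\tag{3}$$

For nonsmooth curves, the integral means the least mass of a positive measure on $(0,\infty)$ that dominates both distributions $f_Q''$ and $f_R''$. It is infinite if there is no such measure. We show that (3) is exactly the energy needed to produce the curves. Section II proves $E\ge\mathcal E[h_Q,h_R]$, and Section III constructs states that approach any prescribed pair at this cost.

The lower bound builds on Wall's variational formula for relative entropy [9], proved by Ceyhan and Faulkner [10]. It is related to Bekenstein's linear bound on information transfer [11], and to the bounds by modular energy of Casini [12], Bousso [13], and Hayden and Wang [14]. Those last bounds concern the information in a fixed region, whereas (3) describes its whole profile as the horizon moves. Our construction adapts the pulse-position codes of Verdú and of Ding, Pavlichin and Wilde [15] to local excitations of a general field.

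## II. Quantum-memory-assisted EUR in a Rindler wedge

We begin with the algebraic description of the Unruh effect. A field theory assigns to each spacetime region a von Neumann algebra on the vacuum Hilbert space $\mathcal H$, increasing with the region. We make the following standard assumptions.

1. The theory is Poincaré covariant with positive energy, and local. Locality is graded if there are Fermi fields.
2. The vacuum $\Omega$ is cyclic for the operators localized in bounded regions. Spatial translations converge weakly to $|\Omega\rangle\langle\Omega|$ at infinity (clustering). Every double cone contains a nonscalar Bose operator.
3. For each wedge algebra, $\Omega$ is cyclic and separating with modular operator $e^{-2\pi K}$, where $K$ generates the boosts of the wedge [16].

Let $\mathcal M(\alpha,\beta)$ be the algebra of the wedge $\{t-x<\alpha,\ -t-x<\beta\}$. The null translations that shift $\alpha$ and $\beta$ have positive generators $P_+$ and $P_-$, whose sum is the Hamiltonian $P_0$.

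Bob moves on $x=\sqrt{t^2+\ell^2}-\ell$, so he meets Alice at rest at the origin. He can exchange signals with the wedge whose algebra is $\mathcal M_\ell=\mathcal M(\ell,\ell)$. Its boost generator is $K_\ell=K_0+\ell P_0$. We use this notation for all real $\ell$.

In our game, $A$ has finite dimension $d$. Bob may also carry a finite-dimensional register $C$, shielded from the field, so his memory is $B_\ell=\mathcal B(C)\otimes\mathcal M_\ell$. The players share any state $\rho$ on $A\otimes C\otimes\mathcal H$ with $E=\mathrm{Tr}\,\rho P_0<\infty$.

For $Y=Q,R$, let $\rho^Y$ be the post-measurement state, and put $\rho^A=\rho$. As in [17], conditional entropies are defined through Araki's relative entropy $D$:

$$h_Y(\ell)=S(Y|B_\ell)=\ln d-D(\rho^Y_{AB_\ell}\,\|\,\tau_A\otimes\rho_{B_\ell}).$$

Here $\tau$ is the maximally mixed state. Thus $U=h_Q+h_R$ and $U_b=h_A-\ln c$.

We use the standard properties of $D$ [18]: data processing, lower semicontinuity, the chain rule for conditional expectations, and Donald's identity

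$$\sum_ip_iD(\rho_i\|\sigma)=\chi+D(\bar\rho\|\sigma).\tag{4}$$

Here $\bar\rho=\sum_ip_i\rho_i$, and $\chi=\sum_ip_iD(\rho_i\|\bar\rho)\le H(p)$ is the Holevo quantity. Data processing shows that each $h_Y$ is nonincreasing in $\ell$.

Let $\omega$ be the vacuum state, and define

$$G=D(\rho_B\|\tau_C\otimes\omega),\qquad F_Y=D(\rho^Y_{AB}\|\tau_A\otimes\tau_C\otimes\omega).$$

Whenever these are finite, the chain rule gives

$$h_Y=\ln d+G-F_Y .\tag{5}$$

The same function $G$ occurs for every $Y$.

We first take $\rho$ in the dense class of *regular* states described in the Appendix. Each of $G$ and $F_Y$ is then, up to a constant, the relative entropy $s(\alpha,\beta)$ of a vector $\psi$ of energy $E$ with respect to a reference vector. The algebra $\mathcal N(\alpha,\beta)$ on which it is evaluated is $\mathcal M(\alpha,\beta)$ tensored with a matrix algebra. Both $s$ and the relative entropy $\bar s$ on the commutant are finite.

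Along either null direction these algebras form a half-sided modular inclusion. We need two results of Ceyhan and Faulkner ([10], Lemmas 1 and 2, Corollary 1, and the accompanying construction). Suppose that a vector $\psi$ has finite $\langle P_+\rangle$, and finite $s$ and $\bar s$ at $(\alpha_0,\beta_0)$.

**(a)** Both $s$ and $\bar s$ are finite on the whole line $\beta=\beta_0$. On this line, $s$ is nondecreasing and Lipschitz with constant $2\pi\langle P_+\rangle_\psi$.

**(b)** Let $\psi_\lambda$, $\lambda\in\mathbb R$, be obtained from $\psi$ by the Connes cocycle of the commutant $\mathcal N(\alpha_0,\beta_0)'$. These vectors give the same state as $\psi$ on $\mathcal N(\alpha_0,\beta_0)$, the same $\bar s(\alpha_0,\beta_0)$, and finite $\langle P_+\rangle$. If the derivative exists, then

$$\partial_\alpha s(\alpha_0,\beta_0)=2\pi\inf_\lambda\langle P_+\rangle_{\psi_\lambda}.$$

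Complex conjugation reverses the orientation of the inclusion and the sign of $\lambda$. Hence both statements also hold in the $\beta$ direction, with $P_-$ and the same family of vectors.

Take $\alpha\le\alpha_0$ and $\beta\le\beta_0$ such that $\partial_\alpha s$ exists at $(\alpha,\beta)$ and at $(\alpha_0,\beta_0)$. By (b), each $\psi_\lambda$ has finite $\langle P_\pm\rangle$. Apply (a) to $\psi_\lambda$, first in the $\beta$ direction and then in the $\alpha$ direction. Its relative entropy on the line through $(\alpha,\beta)$ is then Lipschitz with constant $2\pi\langle P_+\rangle_{\psi_\lambda}$. Since $\psi_\lambda$ and $\psi$ agree on all smaller wedges, the infimum over $\lambda$ gives

$$\partial_\alpha s(\alpha,\beta)\le\partial_\alpha s(\alpha_0,\beta_0).$$

The same holds for $\partial_\beta s$. For $b>0$, the increment

$$s(\ell+b,\ell+b)-s(\ell,\ell)=\int_0^b\big[\partial_\alpha s(\ell+r,\ell)+\partial_\beta s(\ell+b,\ell+r)\big]dr$$

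is therefore nondecreasing in $\ell$, and it lies in $[0,2\pi Eb]$. Thus $G$ and $F_Y$ are convex in $\ell$, with slopes in $[0,2\pi E]$. This convexity is a form of Wall's quantum dominant energy condition [9] and is not claimed as new; see [19] for recent work on these conditions.

The Appendix removes the regularity assumption, also for states with infinite $G$. Together with (5), this gives our first result.

**Theorem 1.** *For every state of mean energy $E<\infty$, there is a function $g$ such that $g$, $g-h_Q$, $g-h_R$ and $g-h_A$ are all convex in $\ell$, with slopes in $[0,2\pi E]$. In particular,*

$$E\ \ge\ \mathcal E[h_Q,h_R].\tag{6}$$

Indeed, $g''$ is a positive measure of mass at most $2\pi E$ that dominates each $h_Y''$. The two sides of the EUR consequently obey

$$\int_0^\infty(U'')_+\le4\pi E,\qquad\int_0^\infty(U_b'')_+\le2\pi E,\tag{7}$$

where $(\cdot)_+$ is the positive part. The slope of $h_Y$ is a difference of two numbers in $[0,2\pi E]$. Hence, for $0<a_1<a_2\le\infty$,

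$$0\le U|_{a_2}-U|_{a_1}\le4\pi E\Big(\frac1{a_1}-\frac1{a_2}\Big),\tag{8}$$

and the same holds for $U_b$ with $2\pi$ in place of $4\pi$.

The monotonicity and saturation found in [4] thus hold for all finite-energy states, with a universal rate. At Unruh temperature $T=a/2\pi$, the uncertainty is within $2E/T$ of its maximum.

Nonuniform motion in the $(t,x)$ plane is also covered. An inextendible worldline with finite $\alpha=\sup(t-x)$ and $\beta=\sup(-t-x)$ exchanges signals with the wedge $(\alpha,\beta)$. For two such worldlines, (5) and (a) give

$$|h_Y(\alpha,\beta)-h_Y(\alpha',\beta')|\le2\pi\big(\langle P_+\rangle|\alpha-\alpha'|+\langle P_-\rangle|\beta-\beta'|\big).\tag{9}$$

## III. Uncertainty game with localized pulses

We now show that these bounds cannot be improved in any given theory. Call an operator *smooth* if its orbit under the Poincaré group is infinitely differentiable in norm. For a unitary $V$, let $\omega_V$ be the state of $V\Omega$. If $V\in\mathcal M_\ell$ is smooth, Araki's definition and assumption 3 give the well-known formula

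$$D(\omega_V\|\omega)_{\mathcal M_\ell}=2\pi\langle V\Omega|K_\ell|V\Omega\rangle .\tag{10}$$

If instead $V\in\mathcal M_\ell'$, then $\omega_V=\omega$ on $\mathcal M_\ell$, and (10) holds on the commutant with $-K_\ell$.

Fix $\delta>0$. Smearing and exponentiating a local Bose operator gives a nonscalar smooth Bose unitary $V$ in the double cone of radius $\delta$ about the origin. Its energy $e=\omega_V(P_0)$ is positive, because $\Omega$ is separating and is the only zero-energy state.

Positivity of (10) on $\mathcal M_\delta$ and on $\mathcal M_{-\delta}'$ gives $|\omega_V(K_0)|\le\delta e$. For any $v$, we can therefore translate $V$ along $x$ so that

$$\omega_V(K_\ell)=e(\ell-v),\qquad V\in\mathcal M_\ell\ \ (\ell>v+2\delta),\qquad V\in\mathcal M'_\ell\ \ (\ell<v-2\delta).\tag{11}$$

We call this a *pulse at depth $v$*. Transverse translations preserve (11). For a product of spacelike separated pulses, the expectations of $P_0$ and $K_\ell$ add, since the commutator with either generator obeys the Leibniz rule and preserves localization.

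To turn pulses into a game we use the quantum one-time pad [20]. Let $A$ and $C$ each consist of $N$ qubits, and let $\Phi$ be $N$ Bell pairs. A random variable $m$ determines two $N$-bit keys $k_Q,k_R$ and a field vector $\Psi_m$. The players share

$$\rho=\sum_mp_m\,|\Phi_m\rangle\langle\Phi_m|\otimes|\Psi_m\rangle\langle\Psi_m|,\qquad\Phi_m=(\sigma_1^{k_Q}\sigma_3^{k_R}\otimes\mathbf 1)\Phi .\tag{12}$$

Alice measures either $Q=\sigma_3$ or $R=\sigma_1$ on every qubit, so $c=2^{-N}$.

For $X=Q,R$, her outcome is uniform and independent of $m$, and $C$ is left holding the bitwise sum of that outcome and $k_X$. Also, the state of $AC$ is Bell-diagonal, and $C$ alone is maximally mixed for every $m$. Therefore

$$h_X(\ell)=S(k_X|\mathcal M_\ell),\qquad U_b(\ell)=S(k_Qk_R|\mathcal M_\ell).\tag{13}$$

*A single qubit.* Take $N=1$ and $k_Q=k_R=m$, where $m=1$ has probability $p$. Let $\Psi_0=\Omega$, and let $\Psi_1$ be a pulse at depth $v=1/a_2+3\delta$, with $5\delta<1/a_1-1/a_2$. Then $E=pe$.

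At acceleration $a_2$, Bob learns nothing about $m$. At $a_1$, his Holevo quantity obeys

$$\chi\ge pD\big(\omega_V\|(1-p)\omega+p\omega_V\big).$$

Lower semicontinuity and (10) give $\liminf_{p\to0}\chi/E\ge2\pi(1/a_1-v)$. By (13), $U$ changes by $2\chi$ and $U_b$ by $\chi$. Letting $\delta\to0$ shows that the constants $4\pi$ and $2\pi$ in (8) are optimal, in every theory and for all $a_1<a_2$.

For the rest of this section, spacetime has at least three dimensions. Let $f_Q,f_R$ be continuous, nonnegative and nonincreasing on $[0,\infty)$, with $\kappa=2\pi\mathcal E[f_Q,f_R]<\infty$. We construct games of energy at most $\kappa/2\pi$ whose curves converge to them.

*Decomposition into ramps.* Let $\mu$ be the measure of mass $\kappa$ in (3), and put $\nu_X=\mu-f_X''\ge0$. The function $f_X'(\ell)+\mu((\ell,\infty))$ has derivative $-\nu_X$. It is thus monotone, and its limit at infinity is zero because $f_X$ is bounded. Hence, almost everywhere,

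$$0\le-f_X'(\ell)=\mu((\ell,\infty))-\nu_X((\ell,\infty)).$$

For $0<r<\kappa$, define $w(r)=\sup\{\ell>0:\mu((\ell,\infty))>r\}$, with $\sup\emptyset=0$. Define $v_X(r)$ from $\nu_X$ in the same way. Then $0\le v_X\le w<\infty$, and $-f_X'(\ell)$ is the length of the set $\{r:v_X(r)\le\ell<w(r)\}$. Integration gives

$$f_X(\ell)=f_X(\infty)+\int_0^\kappa\big(w(r)-\max\{\ell,v_X(r)\}\big)_+dr .$$

The case $\ell=0$ shows that $w-v_X$ is integrable. Discarding a short interval near $r=0$ therefore causes a small uniform error and leaves $w$ bounded. Rounding $w$ and $v_X$ down to a fine lattice causes another small error and preserves their order. It suffices to treat

$$f_X(\ell)=f_X(\infty)+\sum_j\kappa_j\big(w_j-\max\{\ell,v_{jX}\}\big)_+,\qquad\sum_j\kappa_j\le\kappa ,\tag{14}$$

with finitely many terms and $0\le v_{jX}\le w_j$. We use (14) for negative $\ell$ too.

Put $v_j=\min\{v_{jQ},v_{jR}\}$. Choose a fine finite grid of values of $\ell$ that starts below zero, ends above every $w_j$, and avoids every $v_j$. Fix $\delta$ so that all grid points are farther than $2\delta$ from every $v_j$. Below, $\ell$ is a grid point, and $n\to\infty$ with these choices fixed.

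*Detecting a pulse.* Let $V_j$ be a product of $n_j=\lfloor n\kappa_j/2\pi e\rfloor$ widely separated transverse translates of a pulse $V$ at depth $v_j$. Its mean boost energy $\bar K$ satisfies

$$2\pi\bar K=n\kappa_j(\ell-v_j)+O(1).$$

We have $K_\ell V_j\Omega=V_j\sum_ib_i\Omega$, where the $b_i$ are the translates of the bounded operator $V^*[K_\ell,V]$. By clustering, the spacing can be chosen so that the covariances between distinct $b_i$ sum to at most one. The variance of $K_\ell$ is then $O(n)$.

Suppose $\ell>v_j$. Choose a smooth function $\varphi(k)=\int\hat\varphi(\theta)e^{i\theta k}d\theta$ with values in $[0,1]$, equal to one for $|k-\bar K|\le n^{2/3}$ and zero for $|k-\bar K|\ge2n^{2/3}$. Define

$$Z=\int\hat\varphi(\theta)\,e^{i\theta K_\ell}V_je^{-i\theta K_\ell}\,d\theta\ \in\mathcal M_\ell ,$$

so that $Z\Omega=\varphi(K_\ell)V_j\Omega$. Chebyshev's inequality and assumption 3 give

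$$\|Z\Omega-V_j\Omega\|=O(n^{-1/6}),\qquad\|Z^*\Omega\|=\|e^{-\pi K_\ell}Z\Omega\|\le e^{-\pi\bar K+2\pi n^{2/3}}.$$

Cut off the integral at large $|\theta|$. Then $Z$ is localized in a bounded region, and both estimates survive up to a factor of two.

Let $T_j$ be the spectral projection of $ZZ^*$ above $n^{-1/3}$. It satisfies $\|(1-T_j)Z\|\le n^{-1/6}$ and $T_j\le n^{1/3}ZZ^*$. We obtain a local Bose projection in $\mathcal M_\ell$ with

$$\omega_{V_j}(1-T_j)=O(n^{-1/3}),\qquad\omega(T_j)\le e^{-n\kappa_j(\ell-v_j)+O(n^{2/3})}.\tag{15}$$

*The code.* For each $j$, let $m_j$ be an independent block of $\lfloor n\kappa_j(w_j-v_j)/\ln2\rfloor$ uniform bits. Assign a separate transverse site to every value of every block. Place the sites so far apart that the translates of the $V_j$ and $T_j$ at distinct sites are spacelike separated, for all grid points. The sites play the role of the particle species in [21]. Put

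$$\Psi_m=\prod_jV_j(m_j)\,\Omega ,$$

where $V_j(m_j)$ is $V_j$ translated to the site of $m_j$. Each $\Psi_m$ has energy at most $n\kappa/2\pi$.

Let $\Lambda$ be any set of message bits, and let $|\Lambda_j|$ be $\ln2$ times the number of them in block $j$. We claim that

$$I(m_\Lambda:\mathcal M_\ell\,|\,m_{\Lambda^c})=\sum_jr_j+o(n),\qquad r_j=\min\{|\Lambda_j|,\ n\kappa_j(\ell-v_j)_+\}.\tag{16}$$

For the upper bound, let $J$ be the set of blocks in which the second entry is the minimum. By the chain rule, the bits of $\Lambda$ outside these blocks contribute at most $\sum_{j\notin J}|\Lambda_j|$. What remains is an average of Holevo quantities, each with the blocks outside $J$ fixed.

Apply (4) with the comparison state obtained by deleting the pulses of $J$. Pulses in $\mathcal M_\ell'$ have no effect, and the common pulses in $\mathcal M_\ell$ cancel by unitary invariance. By (10) and (11), the remaining relative entropy is

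$$\sum_{j\in J}2\pi n_je\,(\ell-v_j)_+\le\sum_{j\in J}r_j .$$

For the lower bound, choose in each block a largest subset $\Lambda'_j$ of the bits of $\Lambda$ with $|\Lambda'_j|\le(r_j-n^{3/4})_+$. By the chain rule, replacing $\Lambda$ by their union can only decrease the left side of (16).

Given all other bits, there are $e^{|\Lambda_j'|}$ candidate sites in block $j$. If $\Lambda_j'$ is nonempty, Bob measures the translate of $T_j$ at each candidate. These projections commute with one another and with the pulses at all other sites, so their error probabilities are exactly those in (15). The probability of any error is at most

$$O(n^{-1/3})+e^{-n^{3/4}+O(n^{2/3})}\longrightarrow0 .$$

Data processing and Fano's inequality now complete the proof of (16).

*The keys.* Let $k_X$ contain the first $\lfloor n\kappa_j(w_j-v_{jX})/\ln2\rfloor$ bits of each $m_j$. The remaining bits of the block conceal them, as in a wiretap code [22]. Append $\lfloor nf_X(\infty)/\ln2\rfloor$ fresh uniform bits on which the field does not depend, and pad both keys with zeros to a common length.

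The chain rule and two applications of (16) give

$$\begin{aligned}I(k_X:\mathcal M_\ell)&=I(m:\mathcal M_\ell)-I(m:\mathcal M_\ell|k_X)\\&=n\sum_j\kappa_j\Big[\min\{w_j-v_j,(\ell-v_j)_+\}-\min\{v_{jX}-v_j,(\ell-v_j)_+\}\Big]+o(n).\end{aligned}$$

The bracket equals $0$ for $\ell\le v_{jX}$, equals $\ell-v_{jX}$ for $v_{jX}\le\ell\le w_j$, and equals $w_j-v_{jX}$ for $\ell\ge w_j$. Subtracting from $H(k_X)$ and comparing with (14), we find

$$S(k_X|\mathcal M_\ell)=nf_X(\ell)+o(n).\tag{17}$$

Finally, prepare the state (12) with probability $1/n$, and prepare $\Phi\otimes\Omega$ otherwise. The mean energy is at most $\kappa/2\pi$. By (13), (17) and the mixing inequality (A1) of the Appendix, $h_X=f_X+o(1)$ on the grid.

Both functions are monotone, and $f_X$ is $\kappa$-Lipschitz. Between grid points the error is thus at most $\kappa$ times the mesh, plus $o(1)$. Beyond the last point $f_X$ is constant, and the fresh bits keep $h_X\ge f_X(\infty)-o(1)$. The approximation is therefore uniform on $[0,\infty)$.

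In the other direction, the conclusion of Theorem 1 passes to uniform limits by the compactness argument of the Appendix. We have proved our second result.

**Theorem 2.** *Consider any theory satisfying assumptions 1–3 in at least three spacetime dimensions. A pair $(f_Q,f_R)$ of functions on $[0,\infty)$ is a uniform limit of curves $(h_Q,h_R)$ from games of mean energy at most $E$ if and only if both functions are continuous, nonnegative and nonincreasing, and*

$$\mathcal E[f_Q,f_R]\le E .$$

*States of the form (12), with mutually unbiased Pauli measurements, suffice.*

Let $f$ be continuous, nonnegative and nonincreasing. Taking $f_Q=f_R=f/2$ and using (7), we see that the curve $U=f$ costs exactly $\frac1{4\pi}\int_0^\infty(f'')_+$. A convex curve costs $|f'(0^+)|/4\pi$. A staircase of $L$ separate steps of slope $-\sigma$ costs $L\sigma/4\pi$, although (8) alone would require only $\sigma/4\pi$.

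Ref. [4] also asks when the EUR is an equality for an accelerated memory. Taking $f_Q=f$ and $f_R=0$ makes $k_R$ trivial, so (13) gives $U=U_b$ at every acceleration. The cost is $\frac1{2\pi}\int_0^\infty(f'')_+$, and (7) shows that no game with $U\equiv U_b$ is cheaper. Producing a curve while saturating the EUR thus takes exactly twice the energy needed without that requirement.

## IV. Discussions

We have determined the possible dependence of the memory-assisted uncertainty on acceleration. In three or more spacetime dimensions, masses, spins and interactions do not affect the set of attainable curves. The only dynamical restriction is the energy cost (3). A curve computed in a particular model therefore reflects the chosen state and encoding, while (6)–(9) hold universally.

The register $C$ is needed in Theorem 2 only to fix additive constants. Suppose Alice instead holds $k_Q$ in the $\sigma_3$ basis of $N$ qubits and $k_R$ in the $\sigma_1$ basis of $N$ more. With no register, one then has $h_X=S(k_X|\mathcal M_\ell)+N\ln2$, and the same shapes are attained.

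The results have definite limits. Theorem 2 concerns mean energy and uniform approximation, and its states use growing dimensions and rare energetic events. Bob is given his whole wedge, so $h_Q$ and $h_R$ are lower bounds on the uncertainties of a restricted detector, whose own curves need not obey (6). For the same reason, we do not address the periodic loss from a single cavity mode found in [4].

Two questions remain open here. One is the classification in two spacetime dimensions, where Theorem 1 and the optimality of (8) still hold but there are no transverse sites. The other is the classification of the pairs $(U,U_b)$ when the EUR is not saturated.

## Appendix

Here we supply the finiteness and approximation arguments used in Section II.

*Regular states.* Let $\mathcal D$ consist of the vectors $Z\Omega$ with $Z$ smooth and localized in a bounded region. Smearing shows that $\mathcal D$ is dense. It lies in the domain of $P_0$ and is invariant under time translations, so it is a core for $P_0$ and for $P_0^{1/2}$.

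For finite-dimensional $\mathcal K$, call a state on $\mathcal K\otimes\mathcal H$ regular if it has finite rank and its range lies in $\mathcal K\otimes\mathcal D$. Measuring or tracing out $A$ preserves both regularity and the state of the field.

Given a regular state, adjoin to $\mathcal K$ an ancilla in a pure state, with dimension at least the rank. This shifts the relative entropy to $\tau\otimes\omega$ by a constant. The enlarged state has a purification $\psi\in\mathcal K\otimes\bar{\mathcal K}\otimes\mathcal D$.

Take $\mathcal N(\alpha,\beta)=\mathcal B(\mathcal K)\otimes\mathbf 1\otimes\mathcal M(\alpha,\beta)$, and take as reference a maximally entangled vector tensored with $\Omega$. The modular group acts trivially on the matrices. Null translates therefore form half-sided modular inclusions with generators $P_\pm$, as required in Section II.

*Finiteness.* For large $\ell$, all the local operators occurring in $\psi$ lie in $\mathcal M_\ell$. Each is a linear combination of smooth unitaries, since $Z\pm i\sqrt{1-Z^2}$ is smooth when $Z$ is smooth and self-adjoint with $\|Z\|<1$.

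By the Cauchy–Schwarz inequality, the state of $\psi$ on $\mathcal N(\ell,\ell)$ is dominated by a multiple of a finite mixture of states $\tau\otimes\omega_V$. This mixture has finite relative entropy to $\tau\otimes\omega$, by (10) and (4). A dominated state is a convex component of the mixture, so (4) shows that its relative entropy is finite too.

The same argument applies to $\mathcal N(-\ell,-\ell)'$. For Fermi operators one first applies the usual twist by fermion parity, which places them in the commutant and changes their action on $\Omega$ only by a phase. Data processing then makes $s$ and $\bar s$ finite at every $(\alpha,\beta)$.

*General states.* For a mixture $\bar\rho=\sum_ip_i\rho_i$, (4) and the chain rule give

$$0\le S(Y|B)_{\bar\rho}-\sum_ip_iS(Y|B)_{\rho_i}=\chi_{YB}-\chi_B\le H(p).\tag{A1}$$

We follow the continuity argument of [23]. If $\frac12\|\rho-\rho'\|_1=\epsilon$, there are states $\sigma,\sigma'$ with $\rho+\epsilon\sigma=\rho'+\epsilon\sigma'$. Apply (A1) to both normalized sides and use $|S(Y|B)|\le\ln d$. This yields, for every wedge,

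$$|S(Y|B)_\rho-S(Y|B)_{\rho'}|\le2\epsilon\ln d+(1+\epsilon)H_{\rm bin}\Big(\frac{\epsilon}{1+\epsilon}\Big).\tag{A2}$$

Let $\rho$ have finite energy. Truncate its spectral decomposition, approximate the eigenvectors in the graph norm of $P_0^{1/2}$, and normalize. This gives regular states $\rho_n\to\rho$ in trace norm with $E_n\to E$. Since $0\le P_\pm\le P_0$, the expectations of $P_\pm$ also converge. By (A2), $h_{Y,n}\to h_Y$ uniformly over all wedges, which proves (9) for $\rho$.

The functions $g_n(\ell)=G_n(\ell)-G_n(0)$ vanish at zero and are uniformly Lipschitz. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a function $g$. Convexity and the slope bounds pass from $g_n$ and $g_n-h_{Y,n}$ to $g$ and $g-h_Y$. This completes the proof of Theorem 1.
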